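\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{definition}[lemma]{\sc Definition}
\newtheorem{proposition}[lemma]{\sc Proposition}
\newtheorem{theorem}[lemma]{\sc Theorem}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\cyl}[1]{[\![#1]\!]}
\newcommand{\ho}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\gotF}{\mathfrak{F}}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\sub}[2]{\medskip\noindent{\bf #1. -- #2 --}}

\begin{document}

\centerline{\large\bf A short proof of the Gibbs properties}
\centerline{\large\bf of Bernoulli convolutions in multinacci bases}
\bigskip
\centerline{\it (Claude. Autonomous unpublished manuscript)}
\bigskip

\begin{quote}\small
{\bf Abstract.} We give an elementary proof of the theorem of Olivier, Sidorov and Thomas on the Gibbs properties of Bernoulli convolutions in multinacci bases. The self-similarity relation leads directly to a recursion in one real variable, and a single inequality for this recursion settles the uniform and the nonuniform cases together. It also gives the exact order of convergence of the $n$-step potentials.
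\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Erd\H os \cite{Erd} showed that the Bernoulli convolution in a Pisot base $1<\beta<2$ is singular. One way to describe its local behaviour is to compare it with a Gibbs measure. Feng and Olivier \cite{FO} did so for the golden ratio with equal weights (see also \cite{Oli}), and Olivier, Sidorov and Thomas \cite{OST} treated the multinacci bases with general weights. The purpose of this note is to give a simpler proof of the main theorem of \cite{OST}.

Fix an integer $m\ge2$ and two positive numbers $p,q$ with $p+q=1$. The {\em multinacci number} of order $m$ is the root $1<\beta<2$ of $\beta^m=\beta^{m-1}+\dots+\beta+1$. The {\em Bernoulli convolution} $\mu$ is the law of $\sum_{k\ge1}\omega_k\beta^{-k}$, where the $\omega_k$ are independent, equal to $0$ with probability $p$ and to $1$ with probability $q$. The theorem concerns the probability measure $\mu_*$ on the unit interval which is proportional to $\mu(\,\cdot\,)+\mu(\,\cdot+\beta-1)$. For a natural net, $\mu_*$ is weak Gibbs when $p=q$, and it is Gibbs when $p>q$, or when $m=2$ and $p\ne q$.

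The proof in \cite{OST} represents $\mu$ by matrices of order $m+1$, reduces them to order $2$, and expresses the potential by generalized continued fractions. The convergents are then estimated according to their parity and to the sign of $p-q$, and a compactness argument turns pointwise convergence into uniform convergence. Olivier and Thomas \cite{OT} later characterized the uniform convergence in direction of products of nonnegative $2\times2$ matrices, by a case analysis involving Birkhoff's coefficient, invariant cones and compactness (see \cite{Tho} for larger matrices). Their criterion yields the weak Gibbs property of $\mu_*$, but it provides no rate, and so does not yield the Gibbs property. The results of B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM} produce H\"older potentials for dominated families of invertible matrices. Here some of the matrices are singular, and the others are parabolic when $p=q$.

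We follow instead a single number, the share of the translate $\mu(\,\cdot+\beta-1)$ in the mass of a basic interval. Put $\alpha=(q/p)^{m-1}$. When $p\ge q$, this share stays in $[0,\alpha]$, and on that interval each step of the recursion turns a distance $d$ into a distance at most $\alpha d/(1+\alpha d)$. This is the only estimate we need.

Section~1 contains the definitions. In Section~2 we derive the recursion from the self-similarity of $\mu$. Section~3 proves the main result (Theorem~\ref{main}) and its quantitative form (Theorem~\ref{rate}), using no outside result. Section~4, which is not needed for these proofs, returns to $\mu$ and its multifractal spectrum.

Several ingredients are borrowed. The net, the measure $\mu_*$ and the formulas of Lemma~\ref{decomp} are those of \cite{OST}, and the $n$-step potentials are used as in \cite{FO,OST}. Our proof of Lemma~\ref{decomp} extends to every $m$ a type of computation known for the golden ratio (\cite{STZ}, \cite[\S4.2]{OST}). Following a normalized vector rather than a matrix product goes back to Birkhoff \cite{Bir} and Blackwell \cite{Bla}. It is also the point of view of \cite{OT}, and Verbitskiy \cite{Ver} uses a scalar recursion to find the Gibbs potential of a hidden Markov process. For $p=q$ our two nonconstant maps generate the Farey tree, and the bound $1/n$ in Lemma~\ref{key} is the classical one for its intervals. What we add is the direct derivation in all multinacci bases, and the interval on which one inequality covers all $p\ge q$.

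\section{Basic notions}

\sub{1.1}{Nets} Let $\J$ be a finite alphabet and let $S_j$ ($j\in\J$) be increasing affine contractions such that the intervals $S_j\ho{0,1}$ partition $\ho{0,1}$. For any family of maps indexed by letters, a word as an index denotes the composition: $S_w=S_{\xi_0}\circ\dots\circ S_{\xi_{n-1}}$ if $w=\xi_0\dots\xi_{n-1}$, and $S_\emptyset$ is the identity. The {\em basic intervals} $\cyl{w}=S_w\ho{0,1}$ form a {\em net} $\gotF$. We give $\J^\N$ the product topology and write $\sigma$ for the shift.

\sub{1.2}{Gibbs and weak Gibbs measures} Let $\eta$ be a probability measure on $\ho{0,1}$ which gives positive mass to every basic interval.

\begin{definition}
We call $\eta$ {\em weak Gibbs} for $\gotF$ if there are a continuous function $\Phi:\J^\N\to\mathbf R$ and numbers $K_n>1$ with $\frac1n\log K_n\to0$ such that
\begin{equation}\label{gibbs}
\Big|\log\eta\cyl{\xi_0\dots\xi_{n-1}}-\sum_{k=0}^{n-1}\Phi(\sigma^k\xi)\Big|\le\log K_n
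\qquad(\xi\in\J^\N,\ n\ge1).
\end{equation}
We call it {\em Gibbs} if $K_n$ may be chosen independent of $n$.
\end{definition}

The {\em $n$-step potentials} of $\eta$ are the functions
$$
\phi_n(\xi)=\log\frac{\eta\cyl{\xi_0\dots\xi_{n-1}}}{\eta\cyl{\xi_1\dots\xi_{n-1}}}\qquad(n\ge1),
$$
the denominator being $1$ for $n=1$. They telescope: $\log\eta\cyl{\xi_0\dots\xi_{n-1}}=\sum_{k=0}^{n-1}\phi_{n-k}(\sigma^k\xi)$. Hence (\ref{gibbs}) holds as soon as
\begin{equation}\label{tele}
\log K_n\ge\sum_{k=1}^n\|\phi_k-\Phi\|_\infty .
\end{equation}

\section{Decomposition of the measure}

\sub{2.1}{Self-similarity} Put $R_i(t)=(t+i)/\beta$ for $i=0,1$. Conditioning on the first digit gives
\begin{equation}\label{self}
\mu=p\,\mu\circ R_0^{-1}+q\,\mu\circ R_1^{-1}.
\end{equation}
The measure $\mu$ is carried by $[0,a]$, where $a=1/(\beta-1)$ is the fixed point of $R_1$. It has no atom. Indeed, if $t$ were the rightmost atom of maximal mass, then by (\ref{self}) both $\beta t-1$ and $\beta t$ would have that mass, so that $t>0$ and $\beta t>t$, a contradiction.

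Put $\theta=\beta-1$. The equation defining $\beta$ says that $\theta=R_1^{m-1}(0)$ and $1=R_1^m(0)$. Comparing slopes and values at $0$, we get
\begin{equation}\label{ident}
R_{10}(t)=R_{01}(t+\theta)\qquad\hbox{and}\qquad R_0^{m-1}(t)+\theta=R_1^{m-1}(t).
\end{equation}
Moreover $\theta\ge1/\beta$, whence $a\le\beta$ and $a=R_1(a)\le1+1/\beta$. So $\mu(E-1)=0$ if $E\subset\ho{0,1}$, and $\mu(E+1)=0$ if $E\subset\ho{1/\beta,\infty}$. For such Borel sets, (\ref{self}) reduces to
\begin{align}
\mu(R_0E)&=p\,\mu(E)\qquad\hbox{if }E\subset\ho{0,1},\label{rule0}\\
\mu(R_1E)&=q\,\mu(E)\qquad\hbox{if }E\subset\ho{1/\beta,\infty}.\label{rule1}
\end{align}

\sub{2.2}{The net} The intervals $R_1^kR_0\ho{0,1}=\ho{R_1^k(0),R_1^{k+1}(0)}$, for $1\le k\le m-1$, partition $\ho{1/\beta,1}$. Their images under $R_0^\ell$ therefore partition $\ho{\beta^{-\ell-1},\beta^{-\ell}}$. Let $\J=\{0,\dots,m(m-1)\}$ and define maps $S_j$ and weights $c_j$ by $S_0=R_0^m$, $c_0=p^m$ and
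$$
S_j=R_0^\ell R_1^kR_0,\qquad c_j=p^{\ell+1}q^k\qquad\hbox{for }j=(m-1)(m-1-\ell)+k,
$$
where $0\le\ell\le m-1$ and $1\le k\le m-1$. The intervals $S_j\ho{0,1}$ partition $\ho{0,1}$ and are numbered from left to right. From now on $\gotF$ is the corresponding net, which is that of \cite[\S3.1]{OST}. Note that
$$
S_j=R_0^{m-1}R_1^jR_0\quad(0\le j<m)\qquad\hbox{and}\qquad S_m=R_0^{m-2}R_{10}.
$$
Recall that $\alpha=(q/p)^{m-1}$.

\begin{lemma}\label{decomp}
Let $B\subset\ho{0,1}$ be a Borel set, $x=\mu(B)$ and $y=\mu(B+\theta)$. Then
$$
\big(\mu(S_jB),\ \mu(S_jB+\theta)\big)=c_j\cdot
\begin{cases}
\big(x,\ \alpha(x+y)\big)&\hbox{if }j=0,\\
\big(x+y,\ \alpha(x+y)\big)&\hbox{if }0<j<m,\\
\big(x+y,\ \alpha y\big)&\hbox{if }j=m,\\
\big(x+y,\ 0\big)&\hbox{if }j>m.
\end{cases}
$$
\end{lemma}

\noindent{\bf Proof.} Applying (\ref{self}) to the set $R_{10}B=R_{01}(B+\theta)$, and then (\ref{rule0}) and (\ref{rule1}), we find
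$\mu(R_{10}B)=p\,\mu(R_1(B+\theta))+q\,\mu(R_0B)=pq(x+y)$. By (\ref{rule1}) again,
\begin{equation}\label{ones}
\mu(R_1^kR_0B)=pq^k(x+y)\qquad\hbox{for every }k\ge1 .
\end{equation}
Together with (\ref{rule0}), this gives the first coordinate in all cases.

For the second coordinate we use (\ref{ident}). If $0\le j<m$, then $S_jB+\theta=R_1^{m-1+j}R_0B$, and by (\ref{ones}) this set has mass $pq^{m-1+j}(x+y)=c_j\alpha(x+y)$. Next, $S_m(t)+\theta=R_0^{m-1}R_1(t+\theta)+\theta=R_1^m(t+\theta)$, so by (\ref{rule1}) the set $S_mB+\theta$ has mass $q^my=c_m\alpha y$. Finally, if $j>m$, every point of $S_jB+\theta$ is at least $S_m(1)+\theta=R_1^m(\beta)\ge a$, so this set is null.\qed

\sub{2.3}{The measure $\mu_*$ and its recursion} Let $Z=\mu\ho{0,1}+\mu\ho{\theta,\beta}$. As these two intervals cover $\ho{0,a}$, we have $Z\ge1$. For a Borel set $B\subset\ho{0,1}$ and a word $w$ over $\J$, put
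$$
\mu_*(B)=\frac{\mu(B)+\mu(B+\theta)}{Z}
\qquad\hbox{and}\qquad
s_w=\frac{\mu(\cyl w+\theta)}{\mu\cyl w+\mu(\cyl w+\theta)} .
$$
Lemma~\ref{decomp} with $B=\cyl w$ shows by induction that every $\mu_*\cyl w$ is positive, and that
\begin{equation}\label{rec}
\mu_*\cyl{jw}=c_j\,g_j(s_w)\,\mu_*\cyl w,\qquad s_{jw}=f_j(s_w),
\end{equation}
where
$$
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
&j=0&0<j<m&j=m&j>m\\ \hline
g_j(s)&1+\alpha-s&1+\alpha&1+\alpha s&1\\
f_j(s)&\dfrac{\alpha}{1+\alpha-s}&\dfrac{\alpha}{1+\alpha}&\dfrac{\alpha s}{1+\alpha s}&0
\end{array}
$$
To find the initial value, take $B=\ho{0,1}$ in the lemma and sum the second coordinates over $j$. This gives $y=q^{m-1}(1-q^m)(x+y)+q^my$, that is,
\begin{equation}\label{init}
s_\emptyset=q^{m-1}\le\alpha .
\end{equation}

\section{Gibbs properties in multinacci bases}

\sub{3.1}{Statements} The following is Theorem~3.2 of \cite{OST}.

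\begin{theorem}\label{main}
For the net $\gotF$, the measure $\mu_*$ is

(i) weak Gibbs if $p=q$;

(ii) Gibbs if $p>q$, and also if $m=2$ and $p<q$.
\end{theorem}

We deduce it from a bound on the $n$-step potentials $\phi_n$ of $\mu_*$. Put
$$
\lambda=\min\{\alpha,1/\alpha\}\qquad\hbox{and}\qquad\varepsilon_n=\min\{\lambda^n,1/n\}.
$$

\begin{theorem}\label{rate}
Suppose that $p\ge q$ or $m=2$. There is a function $\Phi:\J^\N\to\mathbf R$ such that, for every $n\ge1$,
$$
\|\phi_n-\Phi\|_\infty\le\varepsilon_n ,
$$
and $|\Phi(\xi)-\Phi(\zeta)|\le\varepsilon_n$ whenever $\xi$ and $\zeta$ have the same first $n$ letters. In particular $\Phi$ is continuous, and it is H\"older continuous if $p\ne q$.
\end{theorem}

This contains \cite[Theorem~3.4]{OST}, where the bounds are $K\lambda^{n/2}$ for $p\ne q$ and $K/n$ for $p=q$.

\sub{3.2}{The contraction estimate and the proofs} Both theorems rest on the next lemma.

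\begin{lemma}\label{key}
Suppose that $\alpha\le1$ and let $I=[0,\alpha]$. For each $j$, the function $\log g_j$ is $1$-Lipschitz on $I$, and $f_j(I)\subset I$. For each word $w$ of length $n-1\ge0$, the diameter of $f_w(I)$ is at most $\varepsilon_n$.
\end{lemma}

\noindent{\bf Proof.} The table shows that on $I$ we have $g_j\ge1$, $|g_j'|\le1$ and $0\le f_j\le\alpha/g_j$. This proves the first two assertions. Now let $s,t\in I$ and $d=|s-t|$. For $j=0$ and $j=m$, the numbers $g_j(s)$ and $g_j(t)$ are at least $1$ and differ by at least $\alpha d$. Hence
$$
|f_j(s)-f_j(t)|=\frac{\alpha d}{g_j(s)\,g_j(t)}\le\frac{\alpha d}{1+\alpha d}.
$$
The other $f_j$ are constant. If $d\le\alpha^n$ the right-hand side is at most $\alpha^{n+1}$, and if $d\le1/n$ it is at most $1/(n+1)$. Since $I$ has length $\varepsilon_1$, the last assertion follows by induction.\qed

\noindent{\bf Proof of Theorem~\ref{rate}.} Let $p\ge q$, so that $\alpha\le1$. By (\ref{rec}), (\ref{init}) and Lemma~\ref{key}, $s_v\in I$ for every word $v$, and so $s_{wv}=f_w(s_v)\in f_w(I)$ for all words $w,v$. Also, by (\ref{rec}),
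$$
\phi_k(\xi)=\log c_{\xi_0}+\log g_{\xi_0}(s_{\xi_1\dots\xi_{k-1}}).
$$
Suppose that $\xi$ and $\zeta$ have the same first $n$ letters and that $k,l\ge n$. Then $s_{\xi_1\dots\xi_{k-1}}$ and $s_{\zeta_1\dots\zeta_{l-1}}$ both lie in $f_{\xi_1\dots\xi_{n-1}}(I)$, and the lemma gives
$$
|\phi_k(\xi)-\phi_l(\zeta)|\le\varepsilon_n .
$$
With $\zeta=\xi$, this shows that $\phi_k$ converges to a function $\Phi$ with $\|\phi_n-\Phi\|_\infty\le\varepsilon_n$. Letting $k,l\to\infty$ gives $|\Phi(\xi)-\Phi(\zeta)|\le\varepsilon_n$.

The case $m=2$, $p<q$ follows by symmetry. For $m=2$, Lemma~\ref{decomp} sends $(x,y)$ to
$$
\big(p^2x,\ pq(x+y)\big),\qquad pq(x+y)\cdot(p,q),\qquad\big(pq(x+y),\ q^2y\big)
$$
for $j=0,1,2$ respectively, and by (\ref{init}) the initial pair, divided by $Z$, is $(p,q)$. These data determine the numbers $\mu_*\cyl w$. They are unchanged if we exchange simultaneously $p$ and $q$, the two coordinates, and the letters $0$ and $2$. So $\mu_*\cyl w$ is unchanged if we exchange $p$ with $q$ and $0$ with $2$. As $\lambda$ is also unchanged, we are back in the first case.\qed

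\noindent{\bf Proof of Theorem~\ref{main}.} By (\ref{tele}) and Theorem~\ref{rate}, inequality (\ref{gibbs}) holds with $\log K_n=\varepsilon_1+\dots+\varepsilon_n$. This sum is at most $1+\log n$, and it is at most $\lambda/(1-\lambda)$ when $p\ne q$.\qed

\sub{3.3}{Sharpness} Write $\mathbf m^n$ for the letter $m$ repeated $n$ times. According to Lemma~\ref{decomp}, prefixing this letter sends the pair $(x+y,\,y)$ to $c_m\cdot(x+y+\alpha y,\,\alpha y)$. Therefore
\begin{equation}\label{power}
\mu_*\cyl{\mathbf m^nw}=c_m^n\,\big(1+(\alpha+\dots+\alpha^n)s_w\big)\,\mu_*\cyl w .
\end{equation}
This formula shows that the two theorems are sharp. Part (ii) below is noted in \cite[Remark~3.3]{OST}.

\begin{proposition}
(i) If $p=q$, then $\mu_*$ is not Gibbs for $\gotF$.

(ii) If $m\ge3$ and $p<q$, then $\mu_*$ is not weak Gibbs for $\gotF$.

(iii) In Theorem~\ref{rate}, $\|\phi_n-\Phi\|_\infty\ge c\,\varepsilon_n$ for some constant $c>0$.
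\end{proposition}

\noindent{\bf Proof.} (i) For a Gibbs measure, (\ref{gibbs}) at $\xi=\mathbf m^\infty$ would make $\mu_*\cyl{\mathbf m^n}$ comparable to a geometric sequence. But $\mu_*\cyl{\mathbf m^n}=c_m^n(1+ns_\emptyset)$.

(ii) The letter $j=m+1$ belongs to $\J$, and $s_j=0$. So $\mu_*\cyl{\mathbf m^nj}/\mu_*\cyl{\mathbf m^n}=O(\alpha^{-n})$, where $\alpha>1$. Under (\ref{gibbs}) this ratio would be at least $e^{-\|\Phi\|_\infty}/(K_nK_{n+1})$, which does not decay exponentially.

(iii) By the symmetry above we may assume that $\alpha\le1$. By (\ref{power}),
$$
\phi_n(\mathbf m^\infty)=\log c_m+\log\Big(1+\frac{\alpha^ns_\emptyset}{1+(\alpha+\dots+\alpha^{n-1})s_\emptyset}\Big).
$$
The last term is positive, of exact order $\alpha^n$ if $\alpha<1$ and $1/n$ if $\alpha=1$.\qed

\section{Application to the multifractal analysis of $\mu$}

For a measure $\eta$, let $E_\eta(\gamma)$ be the set of points $t$ of its support at which $\log\eta[t-r,t+r]/\log r$ tends to $\gamma$ as $r\to0$. We agree that $\dim_H\emptyset=0$. The recursion (\ref{rec}) also gives the passage from $\mu_*$ to $\mu$ made in \cite[\S4.1]{OST}.

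\begin{proposition}\label{compare}
Let $m$, $p$ and $q$ be arbitrary. For each $0<\delta<1$ there is a constant $C$ such that $C^{-1}\mu_*\le\mu\le C\mu_*$ on $\ho{\delta,1}$. Moreover $\dim_HE_\mu(\gamma)=\dim_HE_{\mu_*}(\gamma)$ for every $\gamma$.
\end{proposition}

\noindent{\bf Proof.} We have $\mu\cyl w=Z(1-s_w)\mu_*\cyl w$. For $j\ne0$ the map $f_j$ is at most $\alpha/(1+\alpha)$ on $[0,1]$, while $f_0$ is increasing and maps $\ho{0,1}$ into itself. So if $w$ begins with $0^kj$, where $k\ge0$ and $j\ne0$, then $s_w\le f_0^k(\alpha/(1+\alpha))<1$. Thus $\mu$ and $\mu_*$ are uniformly comparable on the basic subintervals of $\cyl{0^kj}$, hence on its Borel subsets. Finitely many intervals $\cyl{0^kj}$ cover $\ho{\delta,1}$, which proves the first claim.

It follows that $E_\mu(\gamma)$ and $E_{\mu_*}(\gamma)$ agree in the open unit interval. The intervals $R_1^k\ho{\theta,1}$, $k\ge1$, partition $\ho{1,a}$, and by (\ref{rule1}) we have $\mu(R_1^kE)=q^k\mu(E)$ for $E\subset\ho{\theta,1}$. So, up to a countable set, $E_\mu(\gamma)$ is the union of $E_{\mu_*}(\gamma)$ and of countably many similar copies of a part of it.\qed

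We now quote the theorem of Feng and Olivier \cite[Theorem~A$'$]{FO}. Suppose that Lebesgue measure is Gibbs for a net, and that $\eta$ is fully supported and weak Gibbs for the same net. Let $\tau_\eta$ be the $L^q$-spectrum of $\eta$. Then $\dim_HE_\eta(\gamma)=\inf_{u\in\mathbf R}\{\gamma u-\tau_\eta(u)\}$ for every $\gamma$ in the compact interval whose endpoints are $\lim_{u\to\pm\infty}\tau_\eta(u)/u$.

Lebesgue measure is Gibbs for $\gotF$ because the $S_j$ are affine. Theorem~\ref{main} and Proposition~\ref{compare} therefore give the multifractal formula of \cite[\S4.1]{OST}.

\begin{theorem}
Suppose that $p\ge q$ or $m=2$. For every $\gamma$ in the compact interval whose endpoints are $\lim_{u\to\pm\infty}\tau_{\mu_*}(u)/u$,
$$
\dim_HE_\mu(\gamma)=\inf_{u\in\mathbf R}\{\gamma u-\tau_{\mu_*}(u)\}.
$$
\end{theorem}

As observed in \cite{OST}, the spectrum of $\mu$ in the remaining case is obtained through the reflection $t\mapsto a-t$, which exchanges $p$ and $q$.

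\begin{thebibliography}{99}

\bibitem{BKM} B. B\'ar\'any, A. K\"aenm\"aki \& I. D. Morris, Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles, arXiv:1802.01916.

\bibitem{Bir} G. Birkhoff, Extensions of Jentzsch's theorem, {\it Trans. Amer. Math. Soc.} {\bf 85} (1957), 219--227.

\bibitem{Bla} D. Blackwell, The entropy of functions of finite-state Markov chains, {\it Trans. First Prague Conf. on Information Theory, Statistical Decision Functions, Random Processes} (1957), 13--20.

\bibitem{Erd} P. Erd\H os, On a family of symmetric Bernoulli convolutions, {\it Amer. J. Math.} {\bf 61} (1939), 974--976.

\bibitem{FO} D.-J. Feng \& E. Olivier, Multifractal analysis of weak Gibbs measures and phase transition---application to some Bernoulli convolutions, {\it Ergodic Theory Dynam. Systems} {\bf 23} (2003), 1751--1784.

\bibitem{Oli} E. Olivier, On the Gibbs properties of the Erd\H os measure, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 336} (2003), 63--68.

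\bibitem{OST} E. Olivier, N. Sidorov \& A. Thomas, On the Gibbs properties of Bernoulli convolutions related to $\beta$-numeration in multinacci bases, {\it Monatsh. Math.} {\bf 145} (2005), 145--174. Numbering refers to arXiv:math/0411278.

\bibitem{OT} E. Olivier \& A. Thomas, Infinite products of $2\times2$ matrices and the Gibbs properties of Bernoulli convolutions, arXiv:math/0607704.

\bibitem{STZ} R. S. Strichartz, A. Taylor \& T. Zhang, Densities of self-similar measures on the line, {\it Experiment. Math.} {\bf 4} (1995), 101--128.

\bibitem{Tho} A. Thomas, Normalized image of a vector by an infinite product of nonnegative matrices, arXiv:2205.09044.

\bibitem{Ver} E. Verbitskiy, Thermodynamics of the binary symmetric channel, arXiv:1509.03231.

\end{thebibliography}

\end{document}
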